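\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\area}{{\rm Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[A Borsuk--Ulam proof of the two-disk bound]{A Borsuk--Ulam proof of
the two-disk bound for the second positive Neumann eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Girouard, Nadirashvili and
Polterovich that two equal disks maximize the second positive Neumann
eigenvalue among planar domains of given area. We parametrize the folds of
the plane, composed with rotations, by a three-dimensional sphere. The
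Borsuk--Ulam theorem for circle actions then gives a test function
orthogonal to the first two eigenfunctions. The proof uses neither conformal
maps nor a center of mass, and the domain need not be simply connected.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Neumann eigenvalues of planar domains}
Following \cite{GNP}, we call a bounded domain $\Omega\subset\C$
{\it regular} when its Neumann Laplacian has discrete spectrum. Every bounded
Lipschitz domain is regular. We write the eigenvalues, with multiplicity, as
$0=\mu_0<\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots$, and denote the unit disk by
$\D$. The inequality
$$
\mu_1(\Omega)\,\area(\Omega)\le\pi\,\mu_1(\D)\approx 3.39\,\pi
$$
is due to Szeg\H{o} \cite{Sz} for simply connected domains and to Weinberger
\cite{We} in general. It settles the case $k=1$ of P\'olya's conjecture
$\mu_k(\Omega)\,\area(\Omega)\le4\pi k$, see \cite{Po}. The case $k=2$ follows
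from the next theorem, of which we give a new proof.

\begin{theorem}\label{main}
Every regular planar domain $\Omega$ satisfies
\begin{equation}\label{bound}
\mu_2(\Omega)\,\area(\Omega)\le 2\pi\,\mu_1(\D).
\end{equation}
The left-hand side tends to $2\pi\,\mu_1(\D)$ along a family of simply
connected domains that degenerates to two disjoint unit disks.
\end{theorem}

For simply connected domains this is the main result of Girouard,
Nadirashvili and Polterovich \cite{GNP}. Bucur and Henrot \cite{BH} removed
the topological assumption and extended the result to all dimensions.

\subsection{Earlier proofs}
The known proofs fold an eigenfunction of the disk across a curve, an idea
that goes back to Nadirashvili \cite{Na}. This produces a family of test
functions with four real parameters. The main difficulty is to solve four
real equations for these parameters, and it has been handled in two ways.

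The first way is to solve the equations two at a time. One shows that each
folded measure has a unique center of mass, depending continuously on the
fold, and then chooses the fold by a topological argument. This is the route
of \cite{GNP}, of Girouard and Laugesen \cite{GL}, and of Freitas and Laugesen
\cite{FL}. The last paper relies on the center of mass theory of \cite{La}
and on a degree lemma of Petrides \cite{Pe}, which in the plane is a winding
number calculation.

The second way is to solve all the equations at once, by a degree computation
designed for the purpose. Bucur and Henrot \cite{BH} construct a two-step
homotopy. Kim and Laugesen \cite{KL} use a variant of a lemma of Karpukhin and
Stern \cite{KS} on maps with a reflection symmetry. Liu, Long and Zou
\cite{LLZ}, who treat surfaces with an upper curvature bound, work with
quotients of two Blaschke factors in a conformal coordinate and compute the
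degree from identities on the boundary of the parameter space.

The closest works to ours are \cite{BH} and \cite{FL}. Up to a constant factor
of modulus one, we use their test functions, and we estimate the Rayleigh
quotient as they do, by Weinberger's mass transplantation. What is new, to our
knowledge, is that we keep this factor as a parameter. The folds are then
parametrized by a sphere $\Sph^3$, through the single formula \eqref{fold},
and depend equivariantly on the action of the circle. The four equations are
now solved by a classical theorem of Borsuk--Ulam type, with no center of mass
and no degree computation specific to the problem.

\begin{remark}
The argument uses the complex structure of the plane, so it does not replace
\cite{BH} or \cite{FL} in higher dimensions. We also do not discuss the bound
for odd-dimensional spheres obtained as a by-product in \cite{GNP}.
\end{remark}

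\subsection{Plan of the paper}
Sections \ref{sec:disk} and \ref{sec:var} recall Weinberger's function and the
variational principle. The sphere of folds is introduced in section
\ref{sec:folds}. In section \ref{sec:orth} we choose the test function, and in
section \ref{sec:rayleigh} we estimate its Rayleigh quotient. Sharpness is
shown in section \ref{sec:sharp}. Two standard lemmas are used along the way,
one of them being the Borsuk--Ulam theorem just mentioned. Both are proved in
section \ref{sec:aux}.

\section{Proof of Theorem \ref{main}}

\subsection{Eigenfunctions of the disk}\label{sec:disk}
Put $\mu=\mu_1(\D)$. Recall that $\mu=\zeta^2$, where $\zeta$ is the first
positive zero of the derivative of the Bessel function $J_1$. As in \cite{We},
define $X:\C\to\C$ by
$$
X(re^{i\theta})=g(r)\,e^{i\theta},\qquad
g(r)=\begin{cases}J_1(\zeta r)/J_1(\zeta),& 0\le r\le1,\\ 1,& r\ge1.\end{cases}
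$$
The function $X$ is Lipschitz, vanishes only at the origin, and commutes with
rotations. On $\D$, its real and imaginary parts are Neumann eigenfunctions
with eigenvalue $\mu$. For a complex-valued function $u$ we write
$|\nabla u|^2=|\partial_xu|^2+|\partial_yu|^2$. We denote the area element by
$dA$.

\begin{lemma}\label{bessel}
The function $w=|\nabla X|^2-\mu|X|^2+\mu-1$ is nonnegative in $\D$ and
nonpositive outside $\overline{\D}$. Moreover, $\int_\D w\,dA=\pi(\mu-1)$.
\end{lemma}

The proof is given in section \ref{sec:bessel}.

\subsection{Variational principle for $\mu_2$}\label{sec:var}
Since \eqref{bound} is scale invariant, we assume that $\area(\Omega)=2\pi$.
We must then show that $\mu_2(\Omega)\le\mu$. Fix a real eigenfunction $v$
for $\mu_1(\Omega)$, and fix $R$ such that $\Omega\subset\{|z|<R\}$. If a
complex-valued function $u\in H^1(\Omega)$ satisfies
\begin{equation}\label{orth}
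\int_\Omega u\,dA=\int_\Omega uv\,dA=0,
\end{equation}
then the variational principle, applied to its real and imaginary parts, gives
\begin{equation}\label{var}
\mu_2(\Omega)\int_\Omega|u|^2\,dA\le\int_\Omega|\nabla u|^2\,dA.
\end{equation}

\subsection{A sphere of folds}\label{sec:folds}
For $t\in\mathbb{R}$, the map
$$
\phi_t(x+iy)=|x+t|-|t|+iy
$$
folds the plane along the line $x=-t$. It is an isometry on each side of this
line, and $|\phi_t(z)|\le|z|$. On the disk $|z|\le R$ we have $\phi_t(z)=z$
when $t\ge R$, and $\phi_t(z)=-\bar z$ when $t\le-R$.

Let $\Sph^3$ be the unit sphere of $\C^2$. For $\xi=(\alpha,\beta)\in\Sph^3$
with $\alpha\beta\ne0$, set
\begin{equation}\label{fold}
F_\xi(z)=pq\,\phi_t(p\bar qz),\qquad\text{where}\quad
p=\frac{\alpha}{|\alpha|},\quad q=\frac{\beta}{|\beta|},\quad
t=\log\frac{|\alpha|}{|\beta|}.
\end{equation}
On the two remaining circles, set $F_{(\alpha,0)}(z)=\alpha^2z$ and
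$F_{(0,\beta)}(z)=-\beta^2\bar z$.

\begin{lemma}\label{folds}
The maps $F_\xi:\C\to\C$ have the following properties.
\begin{enumerate}
\item[(i)] Each $F_\xi$ is an isometry on each of the two closed half-planes
bounded by some line, and $|F_\xi(z)|\le|z|$.
\item[(ii)] $F_{\lambda\xi}=\lambda^2F_\xi$ for all $\lambda\in\C$ with
$|\lambda|=1$.
\item[(iii)] $F_\xi(z)$ is continuous in $(\xi,z)\in\Sph^3\times\{|z|\le R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) is inherited from $\phi_t$. Replacing $\xi$ by $\lambda\xi$
leaves $p\bar q$ and $t$ unchanged and multiplies $pq$ by $\lambda^2$, which
gives (ii). Continuity is clear where $\alpha\beta\ne0$. Near the circle
$\beta=0$ we have $t\ge R$, so $F_\xi(z)=p^2z$ for $|z|\le R$. Near the circle
$\alpha=0$ we have $t\le-R$, so $F_\xi(z)=-q^2\bar z$ for $|z|\le R$. This
proves (iii).
\end{proof}

\begin{remark}
When $t$ decreases from $R$ to $-R$, the crease sweeps across $\Omega$ and
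turns a rotation into a reflection. This is the Euclidean form of the
``flip-flop'' of \cite{GNP}. Here it serves to join a circle of rotations to a
circle of reflections, and the join of two circles is $\Sph^3$.
\end{remark}

\subsection{Choice of the test function}\label{sec:orth}
For $\xi\in\Sph^3$ and a real number $c\in[0,R]$, define
$$
u_{\xi,c}(z)=X\bigl(F_\xi(z)+c\bigr).
$$
This is a Lipschitz function on the plane with at most two zeros. Hence it
restricts to a nonzero element of $H^1(\Omega)$.

We use the following special case of the Borsuk--Ulam theorem for circle
actions (see \cite{FHR}, and also \cite{Do}). A proof is included in section
\ref{sec:borsuk}.

\begin{lemma}\label{borsuk}
Let $f:\Sph^3\to\C^2\setminus\{0\}$ be a continuous map such that
$f(\lambda\xi)=\lambda^2f(\xi)$ whenever $|\lambda|=1$. Then $f$ is not
homotopic to a constant map in $\C^2\setminus\{0\}$.
\end{lemma}

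\begin{proposition}\label{exists}
Some function $u_{\xi,c}$ satisfies \eqref{orth}.
\end{proposition}

\begin{proof}
By Lemma \ref{folds}(iii) and dominated convergence, the vector
$$
V_c(\xi)=\left(\int_\Omega u_{\xi,c}\,dA,\ \int_\Omega u_{\xi,c}\,v\,dA\right)
\in\C^2
$$
is continuous in $(\xi,c)$. Suppose that it never vanishes. Then $V_0$ and
$V_R$ are homotopic as maps $\Sph^3\to\C^2\setminus\{0\}$.

On $\Omega$ we have $|F_\xi|<R$, so $F_\xi+R$ has positive real part, and so
does $u_{\xi,R}$. Thus $V_R$ takes its values in the convex set
$\{(z_1,z_2):\re z_1>0\}$ and is homotopic to a constant. On the other hand,
$V_0(\lambda\xi)=\lambda^2V_0(\xi)$ by Lemma \ref{folds}(ii), because $X$
commutes with rotations. This contradicts Lemma \ref{borsuk}.
\end{proof}

\subsection{The Rayleigh quotient}\label{sec:rayleigh}
\begin{proposition}\label{rayleigh}
Every function $u=u_{\xi,c}$ satisfies
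$$
\int_\Omega|\nabla u|^2\,dA\le\mu\int_\Omega|u|^2\,dA.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{folds}(i), a line cuts $\Omega$ into two parts, possibly one of
them empty, which $F_\xi+c$ maps isometrically onto sets $\Omega_1$ and
$\Omega_2$. By Lemma \ref{bessel}, the integral of $w$ over each of these sets
is at most $\int_\D w\,dA=\pi(\mu-1)$. Therefore
$$
\int_\Omega\bigl(|\nabla u|^2-\mu|u|^2+\mu-1\bigr)\,dA
=\int_{\Omega_1}w\,dA+\int_{\Omega_2}w\,dA\le2\pi(\mu-1).
$$
Since $\area(\Omega)=2\pi$, the terms containing $\mu-1$ cancel.
\end{proof}

\begin{proof}[Proof of inequality \eqref{bound}]
Apply \eqref{var} to the function given by Proposition \ref{exists}.
Proposition \ref{rayleigh} then yields $\mu_2(\Omega)\le\mu$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
For $0<\epsilon<1$, let $\Omega_\epsilon$ be the union of the open unit disks
centered at $\pm(1-\epsilon)$, the family also used in \cite{GL}. It is a
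simply connected Lipschitz domain. As $\epsilon\to0$, it degenerates to two
disjoint unit disks, and its area tends to $2\pi$.

The imaginary axis cuts $\Omega_\epsilon$ into two congruent copies of
$K_\epsilon=\{z\in\D:\re z<1-\epsilon\}$. Any three-dimensional subspace of
$H^1(\Omega_\epsilon)$ contains a nonzero function with zero mean on both
copies. The min-max principle therefore gives
$\mu_2(\Omega_\epsilon)\ge\mu_1(K_\epsilon)$.

The domain $K_\epsilon$ is the image of $\D$ under the bi-Lipschitz map
$$
re^{i\theta}\mapsto r\rho_\epsilon(\theta)e^{i\theta},\qquad
\rho_\epsilon(\theta)=\frac{1-\epsilon}{\max(\cos\theta,\,1-\epsilon)}.
$$
As $\epsilon\to0$, we have $\rho_\epsilon\to1$ and $\rho_\epsilon'\to0$ in
$L^\infty$, so the differential of this map tends to the identity in
$L^\infty$. Composition with the map thus changes all Rayleigh quotients by a
factor $1+o(1)$, uniformly, and hence $\mu_1(K_\epsilon)\to\mu_1(\D)$.
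Together with \eqref{bound}, this gives
$\mu_2(\Omega_\epsilon)\,\area(\Omega_\epsilon)\to2\pi\,\mu_1(\D)$, and
Theorem \ref{main} is proved. \qed

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{bessel}}\label{sec:bessel}
In polar coordinates,
$$
w=(g')^2+\Bigl(\frac{g^2}{r^2}-1\Bigr)+\mu\,(1-g^2).
$$
For $r>1$ this equals $r^{-2}-1<0$. On $(0,1]$ we have $0<g\le1$, because
$J_1$ increases on $[0,\zeta]$. The function $h=g/r$ is smooth on $[0,1]$, and
Bessel's equation reads $(r^3h')'=-\mu r^3h$. Hence $h'\le0$, and so
$h\ge h(1)=1$. All three terms of $w$ are therefore nonnegative in $\D$.
Finally, $\int_\D|\nabla X|^2\,dA=\mu\int_\D|X|^2\,dA$ since $X$ is a Neumann
eigenfunction on $\D$, and this gives the value of $\int_\D w\,dA$. \qed

\subsection{Proof of Lemma \ref{borsuk}}\label{sec:borsuk}
After composing $f$ with an invertible complex linear map, we may assume that
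$f(1,0)=(1,0)$. We show that $f$ is homotopic to
$f_*(\alpha,\beta)=(\alpha^2,\beta^2)$.

Consider the closed two-dimensional disk
$$
\Delta=\bigl\{(\alpha,\sqrt{1-|\alpha|^2}):|\alpha|\le1\bigr\}\subset\Sph^3.
$$
On $\partial\Delta$ we have $f(\alpha,0)=\alpha^2f(1,0)=f_*(\alpha,0)$. Since
$\pi_2(\C^2\setminus\{0\})=\pi_2(\Sph^3)=0$, there is a homotopy
$f_s:\Delta\to\C^2\setminus\{0\}$ from $f|_\Delta$ to $f_*|_\Delta$ that is
fixed on $\partial\Delta$. Every point of $\Sph^3$ can be written as
$\lambda\xi$ with $|\lambda|=1$ and $\xi\in\Delta$. This representation is
unique except on $\partial\Delta$, where $f_s=f_*$. Hence the formula
$f_s(\lambda\xi)=\lambda^2f_s(\xi)$ is unambiguous. It defines a continuous
homotopy from $f$ to $f_*$ on all of $\Sph^3$, because
$\Sph^1\times\Delta\to\Sph^3$ is a continuous surjection of compact Hausdorff
spaces.

The holomorphic map $(\alpha^2,\beta^2)$ of the unit ball takes a small value
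$(\delta^2,\delta^2)\ne0$ exactly at the four points $(\pm\delta,\pm\delta)$,
each with positive Jacobian. Thus $f_*$ has Brouwer degree $4$, whereas a
constant map has degree $0$. \qed

\end{document}
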